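\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb}
\usepackage{geometry}
\usepackage[authoryear,round,comma]{natbib}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{assumption*}{Assumption}

\begin{document}
\title[Limited propagation and iterated expectations]{Limited propagation and iterated expectations:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent who draws no inferences from hypothetical events may fail to anticipate her own updating. Ellis and Spiegler (2026) classify this failure by the number of variables that a new observation influences. We give a short proof that two influenced variables rule out iterated expectations: a covariance identity reduces the claim to a calculation along a single path. Their companion claim, that iterated expectations hold when no variable is influenced, is false as stated. We give a counterexample, prove a corrected version, and show that the original wording is valid for their leading specifications. We also give a short proof of their single-DAG representation result.
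\end{abstract}

\maketitle

\section{Introduction}

A person can react to news when it arrives and yet fail to think through its consequences in advance. Her current belief then need not be the average of the beliefs she will hold later. \citet{ES}, henceforth ES, model such a decision-maker (DM) as passing information along only some of the paths of a directed acyclic graph (DAG). In this paper we simplify the proof of their result on iterated expectations, and correct one of its cases.

To see the idea, suppose that the weather $g$ is either good or bad, and affects two harvests:
\[
j\leftarrow g\rightarrow k.
\]
A DM who has not seen the weather, and draws no inferences from it, forecasts the harvests separately and treats them as independent. Once she sees it, she revises both forecasts. Let $\Delta_j$ and $\Delta_k$ be the differences between her good-weather and bad-weather forecasts, and let $w$ be the probability she assigns to good weather. Under the average of her two future beliefs,
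\begin{equation}\label{eq:cov}
\operatorname{Cov}(X_j,X_k)=w(1-w)\,\Delta_j\Delta_k .
\end{equation}
Under her current belief the covariance is zero. The two can agree only if one of the forecasts ignores the weather.

We show that this argument works in every DAG. Because the right side of (\ref{eq:cov}) is a product of rational functions of the prior, it suffices to find one prior that moves the forecast of $j$ and another that moves the forecast of $k$. Each is a Markov chain along a single path. ES instead construct one prior that nearly equates all three variables. This requires a reduction to three-node configurations, a case distinction and a series of $\varepsilon$-estimates, and no such prior exists when the true DAG is $j\rightarrow g\leftarrow k$. Our proof has no cases and no estimates.

We take Proposition 5 of ES as their main result. It says that iterated expectations hold if the new observation ``influences'' no variable, may or may not hold if it influences one, and fail if it influences two. We prove the last two assertions at full strength. The first cannot be proved as stated, because it has a six-variable counterexample. We prove it with influence replaced by a slightly broader notion. We also prove it verbatim for polytrees and for the $K$-step flows that ES use in their examples.

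ES's other principal result, their Proposition 2, says that all-or-nothing flows generate the beliefs of a DM with a single subjective DAG, as in \citet{Sp16}. Their proof is an induction over nodes that tracks latent parents. We prove the full statement without the induction, by absorbing the neglected variables into independent noise terms.

We know of no proofs of these results other than those in ES, but our tools are old. Identity (\ref{eq:cov}) underlies the conjunctive fork of \citet{Re}. Combining single-path distributions through a polynomial argument is the method of \citet{Me}. ES also use a polynomial argument, to pass from one violating prior to almost all priors. Absorbing latent variables into noise is a standard device \citep[e.g.,][]{Ev}, and rerouting a path along a detour is familiar from the theory of $2$-connected graphs. The fact about marginals that we obtain from these two devices is a case of collapsibility \citep{XG,HSG}, which we prove directly. \citet{Sp20} studies the unbiasedness of forecasts under a single subjective DAG.

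\section{The Model}

We first fix notation and record one standard lemma. We then recall the beliefs that ES define.

\subsection{Preliminaries: DAGs}

The variables $X_v$, $v\in N$, have finite supports with at least two values each. A DAG $Q$ on $N$ is identified with its edge set, and $Q(v)$ is the set of parents of $v$. A set of nodes is \emph{ancestral} if it contains the parents of its members. A \emph{path} is a sequence of distinct nodes in which consecutive nodes are linked, in either direction. A \emph{collider} on a path is a segment $u\rightarrow v\leftarrow u'$. For a full-support distribution $p$, let
\[
p_Q(x)=\prod_{v\in N}p(x_v\mid x_{Q(v)}).
\]
We call $p$ \emph{consistent} with $Q$ if $p=p_Q$.

It is convenient to generate distributions from equations
\begin{equation}\label{eq:sem}
X_v=f_v(X_{Q(v)},U_v),\qquad v\in N,
\end{equation}
where the noise terms $U_v$ are independent \citep[cf.][Ch.~1]{Pe}.

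\begin{lem}\label{lem:sem}
(i) A full-support distribution generated by (\ref{eq:sem}) is consistent with $Q$. (ii) If each $f_v(x_{Q(v)},U_v)$ has distribution $p(\cdot\mid x_{Q(v)})$, then (\ref{eq:sem}) generates $p_Q$. If, in addition, $G$ is ancestral, then fixing $X_G=x_G$ and solving the other equations generates $p_Q(\cdot\mid x_G)$.
\end{lem}

\begin{proof}
List parents before children. Since $U_v$ is independent of the earlier variables, the distribution of $X_v$ given them is that of $f_v(x_{Q(v)},U_v)$. The chain rule gives (i) and the first part of (ii). If $G$ is ancestral, $X_G$ is a function of $U_G$, so conditioning on it does not affect the other noise terms.
\end{proof}

\subsection{Limited-propagation beliefs}

The prior $p$ has full support and is consistent with a true DAG $R$. ``Almost every $p$'' refers to Lebesgue measure on the tables $p(x_v\mid x_{R(v)})$. The DM knows the \emph{givens} $G\subset N$, and considers the nodes in a linear order $\prec$ that puts the givens first.

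For distinct $j$ and $i$, the \emph{flow} $F_{j\rightarrow i}$ is a set of paths in $R$ from $j$ to $i$, which we call \emph{flow paths}. Flows satisfy \emph{betweenness}: an initial segment of a flow path is a flow path. Let $R_i$ be the DAG formed by the edges of all flow paths into $i$, and let $M(i)=\{j\prec i\mid F_{j\rightarrow i}\neq\emptyset\}$.

\begin{defn}[ES]
The DM's \emph{limited-propagation belief} is
\begin{equation}\label{eq:lp}
\hat p(x_{N-G}\mid x_G)=\prod_{i\in N-G}p_{R_i}(x_i\mid x_{M(i)}).
\end{equation}
\end{defn}

\section{Results}

We begin with the single-DAG representation and then turn to iterated expectations. The two proofs are independent, apart from Lemma \ref{lem:sem}.

\subsection{Relationship with single-DAG beliefs}

Flows are \emph{all-or-nothing} if every non-empty $F_{j\rightarrow i}$ contains all the paths in $R$ from $j$ to $i$. This is automatic when $R$ is a \emph{polytree}, i.e., when no two nodes are joined by more than one path.

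\begin{prop}[ES, Proposition 2]\label{prop:single}
Let flows be all-or-nothing, and define the DAG $Q$ by $Q(i)=M(i)$. Then $\hat p(x_{N-G}\mid x_G)=p_Q(x_{N-G}\mid x_G)$ for every $x$.
\end{prop}

The reason is that each piece of the graph that the DM neglects touches the part she considers in at most one node. It therefore acts as noise specific to that node.

\begin{proof}
Fix $i\notin G$. Let $V$ consist of $i$ and the nodes on flow paths into $i$. We claim that no path in $R-R_i$ joins two nodes of $V$.

Otherwise, let $E$ be a shortest such path, with ends $u$ and $v$. Its interior avoids $V$. Take flow paths $P\ni u$ and $P'\ni v$ into $i$. Follow $P'$ from $v$ toward $i$ up to the first node $z$ that lies on $P$ (possibly $z=v$). If $z\neq u$, then $E$ followed by this stretch is a path that meets $P$ only at its ends; substitute it for the part of $P$ between $u$ and $z$. If $z=u$, then both ends of $E$ lie on $P'$; substitute $E$ for the part of $P'$ between them. Either way, we obtain a path that contains $E$ and has the same ends as a flow path into $i$. The all-or-nothing property gives $E\subset R_i$, a contradiction.

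For $v\in V$, let $B_v$ be the connected component of $v$ in $R-R_i$. By the claim, these sets are disjoint. An edge of $R$ that enters $B_v$ from outside belongs to $R_i$, so it runs from $R_i(v)$ to $v$. Now generate $p=p_R$ as in Lemma \ref{lem:sem}(ii). Solving the equations of the nodes in $B_v$ expresses $X_v$ as a function of $X_{R_i(v)}$ and $U_{B_v}$. The vectors $U_{B_v}$ are independent, so Lemma \ref{lem:sem}(i), applied to $V$, gives
\[
p(x_V)=\prod_{v\in V}p(x_v\mid x_{R_i(v)})=p_{R_i}(x_V).
\]
Since $M(i)\cup\{i\}\subset V$, the $i$th factor of (\ref{eq:lp}) is $p(x_i\mid x_{M(i)})$. The product of these factors is $p_Q(x_{N-G}\mid x_G)$, because $G$ is ancestral in $Q$.
\end{proof}

\subsection{Failures of contingent thinking}

We now let the DM learn one more variable $g\notin G$ (denoted $g^*$ in ES). Write $G'=G\cup\{g\}$, and use a superscript $H\in\{G,G'\}$ to indicate the set of givens. The following hypotheses of ES are maintained from here on.\footnote{ES also identify a flow with its set of edges, which permits a stronger reading of betweenness and of part (2). Our proofs need only the versions stated here. In our examples each flow contains at most one path, so the readings coincide.}

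\begin{assumption*}
The set $G$ is ancestral in $R$, and there is \emph{no contingent thinking}: $F^H_{i\rightarrow j}=\emptyset$ whenever $i\notin H$. Moreover:

\noindent(1) $F^G_{i\rightarrow j}=F^{G'}_{i\rightarrow j}$ for $i\neq g$.

\noindent(2) If a path in $F^H_{j\rightarrow k}$ passes through $i\in H-\{k\}$, then its remainder from $i$ belongs to $F^H_{i\rightarrow k}$.
\end{assumption*}

Only givens flow to a node $j\notin H$. By part (2), a given that does not flow to $j$ is isolated in $R^H_j$, so conditioning on it changes nothing. Hence (\ref{eq:lp}) becomes
\begin{equation}\label{eq:product}
\hat p(x_{N-H}\mid x_H)=\prod_{j\in N-H}p_{R^H_j}(x_j\mid x_H).
\end{equation}

\begin{defn}[ES]
Beliefs satisfy \emph{iterated expectations} if, for every prior $p$ and every $x$,
\begin{equation}\label{eq:ie}
\hat p(x_{N-G'}\mid x_G)=\sum_{x_g}\hat p(x_g\mid x_G)\,\hat p(x_{N-G'}\mid x_G,x_g).
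\end{equation}
\end{defn}

To state the result, call a path \emph{open} if it has no collider and avoids $G$. Let $j\in N-G'$. Following ES, say that $g$ \emph{influences} $j$ if $F^{G'}_{g\rightarrow j}$ contains an open path. Say that $g$ \emph{reaches} $j$ if $R^{G'}_j$ contains an open path from $g$ to $j$. Every influenced variable is reached. The difference is that reaching may use edges supplied by the other givens' flows into $j$.

\begin{prop}\label{prop:ie}
Under the Assumption,

\noindent(0) if $g$ reaches no variable, then beliefs satisfy iterated expectations;

\noindent(1) if $g$ influences exactly one variable, or reaches exactly one, then the property can either hold or fail; and

\noindent(2) if $g$ reaches two variables, and in particular if it influences two, then (\ref{eq:ie}) fails for almost every $p$.
\end{prop}

Cases (1) and (2) contain the corresponding cases of ES's Proposition 5. Their case (0) has ``influences'' in place of ``reaches''; we return to it in Section \ref{sec:counter}.

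We use one family of priors, on variables with values $\pm1$. Let $P\subset R$ give each node at most one parent, and set
\[
q^P(x)=2^{-|N|}\prod_{(u,v)\in P}\left(1+\tfrac12x_ux_v\right).
\]
A node with a parent in $P$ copies it with probability $\frac34$, and the other nodes are fair coins. By Lemma \ref{lem:sem}(i), $q^P$ is consistent with every DAG that contains $P$.

\begin{proof}[Proof of case (2)]
Let $g$ reach $j$ and $k$, and suppose first that all variables take the values $\pm1$. Fix $x_G$, and let $w=\hat p(X_g=1\mid x_G)\in(0,1)$. With $\hat E$ denoting expectation under $\hat p$, let
\[
\Delta_j=\hat E[X_j\mid x_G,X_g=1]-\hat E[X_j\mid x_G,X_g=-1],
\]
and define $\Delta_k$ likewise. By (\ref{eq:product}), the left side of (\ref{eq:ie}) is a product distribution, and the right side is a mixture of two product distributions. The covariance of $X_j$ and $X_k$ is zero under the first, and $w(1-w)\Delta_j\Delta_k$ under the second. So (\ref{eq:ie}) requires $\Delta_j\Delta_k=0$.

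Both $\Delta_j$ and $\Delta_k$ are rational functions of the tables of $p$. To see that $\Delta_j$ is not identically zero, take an open path $P\subset R^{G'}_j$ from $g$ to $j$, with $\ell$ edges. It has no collider, so $q^P$ is defined. This prior is consistent with $R^{G'}_j$, so the DM's belief about $j$ given $x_{G'}$ is Bayesian. Under $q^P$, the variables on $P$ are independent of $X_G$. Read from $g$ to $j$, they form a Markov chain in which each step halves the conditional mean. Hence $\Delta_j=2\cdot2^{-\ell}\neq0$. The same argument applies to $k$. Therefore $\Delta_j\Delta_k$ is a non-zero rational function, and it vanishes only on a null set.

For general supports, split each support into two parts, labeled $\pm1$. Draw the labels from a binary prior that violates (\ref{eq:ie}), and then draw each value uniformly and independently from its part. Each conditional $p(x_v\mid x_A)$ is that of the labels divided by the size of a part. So the DM's beliefs about the labels are those of the binary model, and (\ref{eq:ie}) fails. For some $x$, the difference between its two sides is thus a non-zero rational function of the tables, and it is non-zero almost everywhere.
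\end{proof}

As in ES, the proof of case (0) shows that learning $g$ leaves the DM's other beliefs unchanged.

\begin{proof}[Proof of case (0)]
Fix $j\in N-G'$. By part (1) of the Assumption, $R^{G'}_j$ is obtained from $R^G_j$ by adding the paths in $F^{G'}_{g\rightarrow j}$. Let $b$ be the second node of such a path. By betweenness, $b\in G$, since otherwise $g$ would reach $b$. The first edge is then $b\rightarrow g$, because $G$ is ancestral. The rest of the path is already in $R^G_j$, by parts (2) and (1). Thus every node other than $g$ has the same parents in the two DAGs.

For $v\in\{g,j\}$, let $A_v$ consist of $v$ and its ancestors in $R^{G'}_j$ that lie outside $G$. These two sets are disjoint. Otherwise, take a common node with no descendant in $A_g\cap A_j$. Directed paths from it to $g$ and to $j$ meet nowhere else and avoid the ancestral set $G$. Together they form an open path, so $g$ would reach $j$.

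Generate $p_{R^{G'}_j}(\cdot\mid x_G)$ as in Lemma \ref{lem:sem}(ii). Then $X_g$ is a function of $U_{A_g}$ and $X_j$ is a function of $U_{A_j}$, so they are independent. Since $g\notin A_j$, the equations that determine $X_j$ are the same under $R^G_j$. Hence
\[
p_{R^{G'}_j}(x_j\mid x_G,x_g)=p_{R^{G'}_j}(x_j\mid x_G)=p_{R^G_j}(x_j\mid x_G).
\]
Multiplying over $j$ gives $\hat p(x_{N-G'}\mid x_G,x_g)=\hat p(x_{N-G'}\mid x_G)$, which implies (\ref{eq:ie}).
\end{proof}

\begin{proof}[Proof of case (1)]
We use a smaller version of ES's example. Let $R$ be $1\rightarrow2\rightarrow3$, with $G=\{1\}$ and $g=2$. Let $F_{1\rightarrow2}=\{1\rightarrow2\}$ and $F^{G'}_{2\rightarrow3}=\{2\rightarrow3\}$. Let $F_{1\rightarrow3}$ be either $\{1\rightarrow2\rightarrow3\}$ or empty, and let there be no other flows. Under both specifications, $g$ influences and reaches only node $3$, and the right side of (\ref{eq:ie}) is
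\[
\sum_{x_2}p(x_2\mid x_1)p(x_3\mid x_2)=p(x_3\mid x_1).
\]
The left side is $p(x_3\mid x_1)$ under the first specification and $p(x_3)$ under the second. So the property holds under the first, and fails under the second for the prior $q^R$.
\end{proof}

\subsection{Is the absence of influence enough?}\label{sec:counter}

The change of wording in case (0) is needed.

\begin{prop}\label{prop:counter}
There is a model that satisfies the Assumption, in which $g$ influences no variable and beliefs violate iterated expectations.
\end{prop}

\begin{proof}
Let $G=\{a,b,c\}$, and let $R$ be
\[
\begin{array}{ccccc}
a&\rightarrow&h&\leftarrow&c\\
 &\swarrow& &\searrow& \\
g&\leftarrow&b&\rightarrow&j
\end{array}
\]
When the givens are $H$, the flow paths are the segments of
\[
a\rightarrow h\rightarrow g\leftarrow b\rightarrow j
\qquad\text{and}\qquad
c\rightarrow h\rightarrow j,
\]
read from left to right, that begin in $H$. Betweenness and the Assumption hold by construction. The only flow paths from $g$ are $g\leftarrow b$ and $g\leftarrow b\rightarrow j$, so $g$ influences no variable.

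Take the prior $q^P$ with $P=\{c\rightarrow h,\ h\rightarrow g,\ h\rightarrow j\}$, and fix $x_G$ with $x_c=1$. Since $R^G_j=R^{G'}_j=R$, the DM's beliefs about $j$ are Bayesian. The probability that $X_h=1$ is $\frac34$ before $g$ is observed, $\frac9{10}$ after $X_g=1$, and $\frac12$ after $X_g=-1$. Therefore,
\[
\hat E[X_j\mid x_G]=\tfrac14,\qquad
\hat E[X_j\mid x_G,X_g=1]=\tfrac25,\qquad
\hat E[X_j\mid x_G,X_g=-1]=0.
\]
However, $R^G_g$ is $a\rightarrow h\rightarrow g$, and $X_a$ is independent of the other variables. The DM thus regards the two values of $X_g$ as equally likely. Her average future forecast of $X_j$ is $\frac15\neq\frac14$, which contradicts (\ref{eq:ie}).
\end{proof}

The example locates the gap in Appendix A.2 of ES. The argument there shows that every flow path from $g$ to $j$ meets $G$, and concludes that every path from $g$ to $j$ in $R^{G'}_j$ does. Here, the flows from $a$ and $c$ each supply one edge of the open path $g\leftarrow h\rightarrow j$.

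Reaching is exactly the condition their argument needs. Our proofs of cases (0) and (2) show that learning $g$ leaves the DM's other beliefs unchanged, for every prior, if and only if $g$ reaches no variable. The original wording is nevertheless correct in the settings that ES emphasize.

\begin{prop}\label{prop:verbatim}
Suppose that $g$ influences no variable. Then beliefs satisfy iterated expectations under any one of the following conditions:

\noindent(i) $|G|\leq1$;

\noindent(ii) the flows under $G'$ are all-or-nothing, as they are when $R$ is a polytree;

\noindent(iii) every one-edge path from $g$ is a flow path under $G'$, as it is when flows from givens consist of all paths with at most $K\geq1$ edges.
\end{prop}

The proof is in Appendix \ref{sec:app}.

\section{Conclusion}

Without contingent thinking, the DM's beliefs are product distributions. An average of two product distributions is again a product only if they differ in at most one coordinate. This is why an observation that moves two forecasts is incompatible with iterated expectations. Whether it can move a given forecast is decided by a single open path, but that path must be sought in the whole graph that the DM uses for the forecast. As in ES, we do not characterize the case in which exactly one forecast moves.

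\appendix

\section{Proof of Proposition \ref{prop:verbatim}}\label{sec:app}

By case (0) of Proposition \ref{prop:ie}, it suffices to show that $g$ reaches no variable. Suppose that it reaches $j$, along an open path whose second node is $h$. Under (iii), $g$ influences $h$, a contradiction.

The edge between $g$ and $h$ lies on some flow path $\pi$ into $j$ under $G'$. By part (2) of the Assumption, the remainder of $\pi$ from $g$ belongs to $F^{G'}_{g\rightarrow j}$. Under (ii), this non-empty flow contains the open path, so $g$ influences $j$, a contradiction.

Finally, let $b$ be the node after $g$ on $\pi$. By betweenness, $b\in G$, since otherwise $g$ would influence $b$. As $h\notin G$, it must come just before $g$ on $\pi$. So $\pi$ starts at a given other than $g$ and $b$. This gives $|G|\geq2$, which contradicts (i). \qed

\begin{thebibliography}{99}

\bibitem[Ellis and Spiegler(2026)]{ES}
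A.~Ellis and R.~Spiegler.
Limited belief propagation and contingent thinking.
arXiv:2606.10681, version dated 7 June 2026.

\bibitem[Evans(2016)]{Ev}
R.~J. Evans.
Graphs for margins of Bayesian networks.
\emph{Scandinavian Journal of Statistics}, 43:625--648, 2016.

\bibitem[Heng et~al.(2026)]{HSG}
P.~Heng, Y.~Sun, and J.~Guo.
Structural dimension reduction in Bayesian networks.
arXiv:2601.08236, 2026.

\bibitem[Meek(1995)]{Me}
C.~Meek.
Strong completeness and faithfulness in Bayesian networks.
In \emph{Proceedings of the Eleventh Conference on Uncertainty in Artificial Intelligence}, 1995. arXiv:1302.4973.

\bibitem[Pearl(2009)]{Pe}
J.~Pearl.
\emph{Causality: Models, Reasoning, and Inference}.
Cambridge University Press, second edition, 2009.

\bibitem[Reichenbach(1956)]{Re}
H.~Reichenbach.
\emph{The Direction of Time}.
University of California Press, 1956.

\bibitem[Spiegler(2016)]{Sp16}
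R.~Spiegler.
Bayesian networks and boundedly rational expectations.
\emph{Quarterly Journal of Economics}, 131:1243--1290, 2016.

\bibitem[Spiegler(2020)]{Sp20}
R.~Spiegler.
Can agents with causal misperceptions be systematically fooled?
\emph{Journal of the European Economic Association}, 18:583--617, 2020.

\bibitem[Xie and Geng(2009)]{XG}
X.~Xie and Z.~Geng.
Collapsibility for directed acyclic graphs.
\emph{Scandinavian Journal of Statistics}, 36:185--203, 2009.

\end{thebibliography}

\end{document}
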